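\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage[margin=27mm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand\R{\mathbb{R}}
\newcommand\X{\mathbb{X}}
\newcommand\B{\mathbb{B}}
\newcommand\Hn{\mathbb{H}^n}
\newcommand\fa{\mathfrak{a}}
\newcommand\fp{\mathfrak{p}}
\newcommand\bc{\mathbf{c}}
\newcommand\cN{\mathcal{N}}
\newcommand\cH{\mathcal{H}}
\newcommand\cJ{\mathcal{J}}
\newcommand\cT{\mathcal{T}}
\newcommand\tq{\tilde q}
\newcommand\tp{\tilde p}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}

\title[Sharp estimates for the fractional Schr\"odinger equation]
{Sharp dispersive and Strichartz estimates for the fractional Schr\"odinger
equation on hyperbolic and symmetric spaces}
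\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine, up to multiplicative constants, the $L^{\tq'}\to L^q$ norm of
$(-\Delta)^{-\sigma/2}e^{it(-\Delta)^{\alpha/2}}$ on real hyperbolic spaces, and more
generally on all Riemannian symmetric spaces of noncompact type. The result covers every
positive $\alpha\ne1$, every real $\sigma$, all $q,\tq>2$ and all times. We also give a
necessary and sufficient condition for the global Strichartz estimates, endpoints
included.
\end{abstract}

\maketitle

\section{Introduction}

This paper is concerned with the optimal dispersive and Strichartz estimates for the
Cauchy problem
\begin{equation}\label{eq:cauchy}
\begin{cases}
i\partial_tu+(-\Delta)^{\alpha/2}u=F(x,t) & (x,t)\in\X\times\R,\\
u|_{t=0}=u_0,
\end{cases}
\end{equation}
where $\alpha\in(0,\infty)\smallsetminus\{1\}$ and $\X=G/K$ is a Riemannian symmetric
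space of noncompact type. We denote by $n\ge2$ the dimension of $\X$ and by $\nu\ge3$ its
dimension at infinity. The basic example is the real hyperbolic space $\Hn$, for which
$\nu=3$. Set
\[
D=(-\Delta)^{1/2},\qquad U(t)=e^{itD^\alpha},\qquad W_t^\sigma=D^{-\sigma}U(t),\qquad
\gamma(q)=\tfrac12-\tfrac1q .
\]

Anker, Palmirotta and Sire \cite{APS} proved upper bounds for
$W_t^\sigma:L^{q'}(\Hn)\to L^q(\Hn)$ when $\alpha<2$ and $\sigma$ lies in certain
intervals. Our first result gives the exact order of the norm. To state it, let
$2<q,\tq\le\infty$ and put
\[
a=\max\{\gamma(q),\gamma(\tq)\},\quad b=\min\{\gamma(q),\gamma(\tq)\},\quad
\sigma_0=n(a+b),\quad \sigma_1=\sigma_0-\alpha nb,
\]
\[
(\kappa_0,\kappa_1)=\begin{cases}
(0,0)&\text{if }a<\frac12,\\
(\frac12-b,\frac12-b)&\text{if }b<a=\frac12,\\
(1,0)&\text{if }a=b=\frac12.
\end{cases}
\]

\begin{theorem}[Dispersive estimates]\label{thm:disp}
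Let $\sigma\in\R$, $2<q,\tq\le\infty$ and
$\cN(t)=\|W_t^\sigma\|_{L^{\tq'}(\X)\to L^q(\X)}$.
\begin{itemize}
\item Assume that $\alpha<1$ and that either $\sigma<\sigma_1$, or $\sigma=\sigma_1$ and
$\kappa_1>0$. Then $\cN(t)=\infty$ for every $t\ne0$.
\item In all other cases, we have for $0<|t|\le1$
\[
\cN(t)\asymp\begin{cases}
1&\text{if }\sigma>\sigma_0,\\
\bigl(\log\frac2{|t|}\bigr)^{\kappa_0}&\text{if }\sigma=\sigma_0,\\
|t|^{-\frac{\sigma_0-\sigma}\alpha}&\text{if }\sigma_1<\sigma<\sigma_0,\\
|t|^{-nb}\bigl(\log\frac2{|t|}\bigr)^{\kappa_1}&\text{if }\sigma=\sigma_1,\\
|t|^{-\frac{na-\sigma}{\alpha-1}}&\text{if }\sigma<\sigma_1,
\end{cases}
\]
and for $|t|\ge1$
\[
\cN(t)\asymp\begin{cases}
|t|^{-\frac\nu2}&\text{if }\alpha>1,\\
|t|^{-\min\{\frac\nu2,\frac{\sigma-na}{1-\alpha}\}}&\text{if }\alpha<1.
\end{cases}
\]
\end{itemize}
\end{theorem}

There is no decay at all if $q\le2$ or $\tq\le2$ (Remark \ref{rem:nodecay}), so this is
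the whole dispersive range. Our second result describes all Strichartz estimates. Let
\[
\sigma(p,q)=\max\Bigl\{n\gamma(q)-\frac\alpha p\,,\ \frac n2\gamma(q)+\frac{1-\alpha}p\Bigr\}.
\]
We call $(p,q,\sigma)$ \emph{admissible} if
$(p,q)\in\bigl([2,\infty]\times(2,\infty]\bigr)\cup\{(\infty,2)\}$ and
$\sigma\ge\sigma(p,q)$, with strict inequality when $(p,q)$ is $(2,\infty)$ or
$(\infty,\infty)$.

\begin{theorem}[Strichartz estimates]\label{thm:str}
Let $1\le p,q\le\infty$ and $\sigma\in\R$. The inequality
\begin{equation}\label{eq:str}
\|W_t^\sigma f\|_{L^p(\R;L^q(\X))}\lesssim\|f\|_{L^2(\X)}
\end{equation}
holds if and only if $(p,q,\sigma)$ is admissible. If $(p,q,\sigma)$ and
$(\tp,\tq,\tilde\sigma)$ are admissible, the solution of \eqref{eq:cauchy} satisfies
\begin{equation}\label{eq:inhom}
\|D^{-\sigma}u\|_{L^p(\R;L^q(\X))}\lesssim
\|u_0\|_{L^2(\X)}+\|D^{\tilde\sigma}F\|_{L^{\tp'}(\R;L^{\tq'}(\X))}.
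\end{equation}
\end{theorem}

Let us compare these statements with \cite{APS}, which is the closest earlier work. We
refer to its arXiv version, and take $\X=\Hn$, $q=\tq$, $\gamma=\gamma(q)$.
\begin{enumerate}
\item For $\alpha<1$, the decay $|t|^{-3/2}$ is obtained there when $n\ge3$ and
$\sigma\ge(1-\frac\alpha2)n$. By Theorem \ref{thm:disp} it holds, in every dimension,
exactly when
\[
\sigma\ge\max\bigl\{(2-\alpha)n\gamma,\ n\gamma+\tfrac32(1-\alpha)\bigr\}.
\]
For $n\ge3$ and $q<\infty$, this threshold is strictly smaller. For $n=2$, the exponent
$\frac{\sigma-1}{1-\alpha}$ of \cite{APS} improves to $\frac{\sigma-1+2/q}{1-\alpha}$.
\item For $1<\alpha<2$, the estimates of \cite{APS} require $\sigma\ge0$. Theorem
\ref{thm:disp} shows that they are optimal, and that $U(t)$ gains any number of
derivatives while keeping the decay $|t|^{-3/2}$.
\item For $\alpha<1$ and $n\ge3$, the Strichartz estimates of \cite{APS} are confined to
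$\frac1p\le\frac{3\gamma}{2-\alpha}$. We reach all $p\ge2$ and $q>2$, with the least
possible loss. For $1<\alpha<2$, the condition $\sigma\ge\sigma(p,q)$ appears in
\cite{APS} together with $0\le\sigma\le\frac n4$. Notice that $\sigma(p,q)$ can be
negative when $\alpha>1$.
\item Two endpoint cases in \cite{APS} need a correction. The small time bound for
$q=\infty$, $\sigma=n$ must contain a logarithm, and the triple
$(2,\infty,\frac{n-\alpha}2)$ must be excluded from the Strichartz estimates.
\end{enumerate}
To our knowledge, the matching lower bounds are new, and so are the estimates for
$q\ne\tq$ or in higher rank when $\alpha\ne2$.

For $\alpha=2$ and $\sigma=0$, the upper bounds are due to \cite{AP,IS} on $\Hn$ and to
\cite{AMPVZ} in general rank. Related smoothing estimates on $\Hn$ are in \cite{GL}.
Oscillating multipliers at a fixed time were studied in \cite{GM,CGM3}. For $\R^n$ see
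\cite{COX,GLNY,CGZ}, and for compact manifolds see \cite{BGT,Dinh}. We do not treat the
half-wave case $\alpha=1$, for which we refer to \cite{AZ}, nor the homogeneous trees
considered in \cite{APS}.

The exponents have a simple explanation. A wave of frequency $N$ travels the distance
$r=|t|N^{\alpha-1}$. While $r\le1$ it disperses as in $\R^n$; this is the time scale used
in \cite{BGT,Dinh}. Once $r>1$, the volume growth makes it negligible. Hence only the
frequencies $1$, $|t|^{-1/\alpha}$ and $|t|^{-1/(\alpha-1)}$ matter. In particular the
inflection point of the phase, which complicates the analysis of \cite{APS} for
$\alpha<1$, plays no role. In place of the rank one expansions of spherical functions we
use the Hadamard parametrix, following \cite{Ber,CGM3,AZ}.

Section \ref{sec:tools} collects the tools from harmonic analysis. Section
\ref{sec:kernel} contains the kernel estimates. The upper bounds in both theorems are
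proved in Section \ref{sec:upper}, and their optimality in Section \ref{sec:lower}.

\smallskip
\noindent\textit{Notation.}
The constants in $\lesssim$ and $\asymp$ never depend on $t$, $x$ or the frequency $N$.
The number $M$ can be taken as large as we wish. We write $\|\cdot\|_q$ for the norm of
$L^q(\X)$, and $\delta$ for the Dirac mass at the origin $o$. Operator norms are computed
on functions which also belong to all $L^2$ Sobolev spaces.

\section{Harmonic analysis tools on symmetric spaces}\label{sec:tools}

\subsection{Fourier analysis}
The facts in this subsection can be found in \cite{GV,Hel}; see also
\cite[Sect.~2]{AZ}. Let $\mathfrak g=\mathfrak k\oplus\fp$ be the Cartan decomposition,
with the metric given by a multiple of the Killing form. Let $\fa\subset\fp$ be maximal
abelian, of dimension $\ell$, with positive chamber $\fa^+$. We denote by $\Sigma^+$ the
positive roots, by $\Sigma_r^+$ the reduced ones, by $m_\beta$ the multiplicities, and we
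let $\rho=\frac12\sum_{\Sigma^+}m_\beta\beta$. Then $n=\ell+\sum_{\Sigma^+}m_\beta$ and
$\nu=\ell+2|\Sigma_r^+|$. Put $|x|=d(x,o)$ and
\[
L=-\Delta-|\rho|^2\ge0 .
\]
The exponential map $\fp\to\X$ is a diffeomorphism, whose Jacobian is
$J(X)=\det_\fp\frac{\sinh\ad X}{\ad X}$.

Let $\B=K/Z_K(\fa)$, which has dimension $n-\ell$. For $x=gK$ and $\theta=kZ_K(\fa)$, let
$A(x,\theta)$ be the $\fa$-component of $k^{-1}g$ in the Iwasawa decomposition
$G=(\exp\mathfrak n)(\exp\fa)K$. Then $|A(x,\theta)|\le|x|$. With suitably normalized
measures, the inverse Fourier transform
\begin{equation}\label{eq:helgason}
g\longmapsto\int_{\fa^+\times\B}g(\lambda,\theta)\,
e^{\langle i\lambda+\rho,A(x,\theta)\rangle}\,\frac{d\lambda\,d\theta}{|\bc(\lambda)|^2}
\end{equation}
is unitary from $L^2(\fa^+\times\B,|\bc(\lambda)|^{-2}d\lambda\,d\theta)$ onto $L^2(\X)$,
and it turns multiplication by $|\lambda|^2$ into $L$. The spherical functions
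$\varphi_\lambda(x)=\int_\B e^{\langle i\lambda+\rho,A(x,\theta)\rangle}d\theta$ satisfy
$|\varphi_\lambda|\le\varphi_0\le1$. For some $c>0$,
\begin{equation}\label{eq:phi0}
\varphi_0(\exp X)+J(X)^{-1/2}\lesssim e^{-c|X|},\qquad
\int_{|x|\le R}\varphi_0(x)^2\,dx\lesssim(1+R)^\nu .
\end{equation}
By the Gindikin--Karpelevi\v c formula,
\begin{equation}\label{eq:GK}
|\bc(\lambda)|^{-2}=\prod\nolimits_{\beta\in\Sigma_r^+}
\langle\beta,\lambda\rangle^2\,h_\beta(\langle\beta,\lambda\rangle),
\end{equation}
where $h_\beta$ is an even positive symbol on $\R$ of order $m_\beta+m_{2\beta}-2$,
asymptotic to a positive multiple of $|v|^{m_\beta+m_{2\beta}-2}$ as $|v|\to\infty$. In
higher rank \eqref{eq:GK} is not a symbol on $\fa$, but it behaves like one along rays.
Indeed, uniformly in $\zeta$ on the unit sphere $S$ of $\fa$,
\begin{equation}\label{eq:euler}
\bigl|(\mu\partial_\mu)^j|\bc(\mu\zeta)|^{-2}\bigr|\lesssim(1+\mu)^{n-\ell}
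\qquad\forall\,\mu>0 .
\end{equation}

For an even function $m$, the convolution kernel of $m(\sqrt L)$ is
\begin{equation}\label{eq:km}
k_m(x)=\int_0^\infty\!\!\int_S m(\mu)\,\varphi_{\mu\zeta}(x)\,|\bc(\mu\zeta)|^{-2}
\mu^{\ell-1}\,d\zeta\,d\mu .
\end{equation}
The density
$\omega(\mu)=\mu^{\ell-1}\int_S|\bc(\mu\zeta)|^{-2}d\zeta\asymp\mu^{\nu-1}(1+\mu)^{n-\nu}$
gives
\begin{equation}\label{eq:basic}
k_m(o)=\int_0^\infty m\,\omega\,d\mu,\qquad
\|k_m\|_\infty\le\int_0^\infty|m|\,\omega\,d\mu,\qquad
\|k_m\|_2^2=\int_0^\infty|m|^2\omega\,d\mu .
\end{equation}
Spherical inversion and the Cauchy--Schwarz inequality show that
\begin{equation}\label{eq:radsob}
|g(x)|\lesssim\varphi_0(x)\,\|(1+L)^ng\|_2\qquad\text{if $g$ is $K$-invariant.}
\end{equation}
Finally $m(\sqrt L)=\frac1{2\pi}\int\widehat m(\tau)\cos(\tau\sqrt L)\,d\tau$. By finite
propagation speed, $k_m$ is supported in $\{|x|\le R\}$ if $\widehat m$ is supported in
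$[-R,R]$.

\subsection{Sobolev and Littlewood--Paley inequalities}
We shall use the Sobolev embedding \cite{Var,CGM1}
\begin{equation}\label{eq:sob}
D^{-s}:L^{q_1}\to L^{q_2}\qquad\text{if }1<q_1\le q_2\le\infty\text{ and }
s\ge n\bigl(\tfrac1{q_1}-\tfrac1{q_2}\bigr),
\end{equation}
where the last inequality has to be strict if $q_2=\infty$.

A \emph{cutoff} is an even function $\chi\in C_c^\infty(\{\frac14<|\mu|<4\})$. All
estimates involving a cutoff will be uniform over bounded sets of cutoffs. Fix a large
dyadic number $N_0$ (see Section \ref{sec:kernel}) and a partition of unity
$1=\chi_0(\mu)+\sum_N\chi_1(\mu/N)$. Here $\chi_0\in C_c^\infty(\R)$ is even,
$\chi_1\ge0$ is a cutoff, and $N$ runs, as always below, over the dyadic numbers
$N\ge N_0$. Set $P_0=\chi_0(\sqrt L)$ and $P_N=\chi_1(\sqrt L/N)$. Observe that
\begin{equation}\label{eq:absorb}
D^{-\sigma}P_N=N^{-\sigma}\chi(\sqrt L/N),\quad\text{with $\chi$ in a bounded set of cutoffs.}
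\end{equation}
The operators $P_N$ are unbounded on $L^q$ for $q\ne2$. The heat semigroup allows us to
sum them nevertheless.

\begin{lemma}\label{lem:sum}
Let $2\le q,\tq<\infty$ and $2\le p,\tp\le\infty$. Let $Y$ be $L^{\tq'}$ or
$L^{\tp'}(\R;L^{\tq'})$, let $Z$ be $L^q$ or $L^p(\R;L^q)$, and let $\cT$ be a linear
operator commuting with the functions of $L$. Assume that
$\|\cT\chi(\sqrt L/N)\|_{Y\to Z}\lesssim\Lambda N^\sigma$ for all $N$ in a set $\cJ$,
uniformly over bounded sets of cutoffs. Then
$\|\sum_{N\in\cJ}\cT D^{-\sigma}P_N\|_{Y\to Z}\lesssim\Lambda$.
\end{lemma}

\begin{proof}
Let $Q_\tau=-\tau\Delta e^{\tau\Delta}$. By \cite[Ch.~IV]{St70}, the square function
$(\int_0^\infty|Q_\tau f|^2\frac{d\tau}\tau)^{1/2}$ is bounded on $L^{q'}$. As $q'\le2$,
Minkowski's inequality gives
$\int\|Q_\tau f\|_{q'}^2\frac{d\tau}\tau\lesssim\|f\|_{q'}^2$. Since
$\int Q_\tau^3\frac{d\tau}\tau$ is a positive multiple of the identity, duality gives
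$\|f\|_q^2\lesssim\int\|Q_\tau^2f\|_q^2\frac{d\tau}\tau$. By Minkowski's inequality in
time, the first bound holds in $Y$ and the second in $Z$.

Let $\mathcal S$ be the sum in the statement. We have
$Q_\tau D^{-\sigma}P_N=\min\{\tau N^2,(\tau N^2)^{-1}\}N^{-\sigma}\chi(\sqrt L/N)$, with
$\chi$ in a bounded set of cutoffs. Hence $\|Q_\tau\mathcal S\|_{Y\to Z}\lesssim\Lambda$
uniformly in $\tau$, and
\[
\|\mathcal Sf\|_Z^2\lesssim\int_0^\infty\|Q_\tau\mathcal SQ_\tau f\|_Z^2\,\frac{d\tau}\tau
\lesssim\Lambda^2\int_0^\infty\|Q_\tau f\|_Y^2\,\frac{d\tau}\tau\lesssim\Lambda^2\|f\|_Y^2 .
\qedhere
\]
\end{proof}

\subsection{The Hadamard parametrix}
The next lemma is a variant of \cite[App.~B]{AZ}. We include a proof of the form we need.
Let $\mathcal F$ be the Euclidean Fourier transform on $\fp\cong\R^n$.

\begin{lemma}\label{lem:hadamard}
There exist $C>0$ and functions $w_0,\dots,w_{3n}$ of polynomial growth on $\fp$ such
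that, for every even Schwartz function $m$,
\[
\Bigl|k_m(\exp X)-J(X)^{-\frac12}\sum_{j=0}^{3n}w_j(X)\,
\mathcal F^{-1}[m_j(|\cdot|)](X)\Bigr|
\lesssim\varphi_0(\exp X)\int_\R|\widehat m(\tau)|(1+|\tau|)^C\,d\tau,
\]
where $m_j=(-\frac1{2\mu}\partial_\mu)^jm$.
\end{lemma}

\begin{proof}
In exponential coordinates, the metric is given by $(\frac{\sinh\ad X}{\ad X})^2$. The
Euclidean gradient of a $K$-invariant function $f$ commutes with $X$, so it is also the
Riemannian gradient. Thus $\Delta f=J^{-1}\operatorname{div}(J\nabla f)$ and, on
$K$-invariant functions,
\[
J^{\frac12}LJ^{-\frac12}=\cH:=-\Delta_\fp+V,\qquad
V=\tfrac12\Delta_\fp\log J+\tfrac14|\nabla\log J|^2-|\rho|^2 .
\]
We have $\log J(X)=\sum_{k\ge1}\log\det_\fp\bigl(1+(\pi k)^{-2}(\ad X)^2\bigr)$, and
$(\ad X)^2$ is a nonnegative operator on $\fp$ which is quadratic in $X$. Termwise
differentiation shows that all derivatives of $V$ grow polynomially. The same is then
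true of the $K$-invariant functions
\[
w_0=1,\qquad w_j(X)=-\int_0^1s^{j-1}(\cH w_{j-1})(sX)\,ds,
\]
which satisfy $(j+X\cdot\nabla)w_j=-\cH w_{j-1}$.

Let $E_j(\tau)$ be the distribution on $\fp$ whose Fourier transform is
$(-\partial_z)^j\cos(\tau\sqrt z)$ at $z=|\xi|^2$. It is supported in $\{|X|\le|\tau|\}$.
On the Fourier side one checks that $(\partial_\tau^2-\Delta_\fp)E_0=0$ and that, for
$j\ge1$,
\[
(\partial_\tau^2-\Delta_\fp)E_j=jE_{j-1},\qquad\nabla E_j=-\tfrac12XE_{j-1},\qquad
E_j(0)=\partial_\tau E_j(0)=0 .
\]
Hence $(\partial_\tau^2+\cH)(w_jE_j)=(\cH w_j)E_j-(\cH w_{j-1})E_{j-1}$, the last term
being absent for $j=0$. It follows that
$\mathcal R(\tau)=\cos(\tau\sqrt L)\delta-J^{-1/2}\sum_{j\le3n}w_jE_j(\tau)$ has zero
Cauchy data and solves
\[
(\partial_\tau^2+L)\mathcal R=-J^{-\frac12}(\cH w_{3n})E_{3n}.
\]
Since $|\mathcal FE_{3n}|\lesssim\tau^{6n}(1+|\tau\xi|)^{-3n}$, the norm of
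$E_{3n}(\tau)$ in $H^{2n}(\fp)$ is $O((1+|\tau|)^{6n})$. Duhamel's formula and the support
property now give
\[
\|(1+L)^n\mathcal R(\tau)\|_2\le|\tau|\int_0^{|\tau|}
\bigl\|(1+\cH)^n[(\cH w_{3n})E_{3n}(s)]\bigr\|_{L^2(\fp)}\,ds\lesssim(1+|\tau|)^C .
\]
We apply \eqref{eq:radsob} and integrate against $\frac1{2\pi}\widehat m(\tau)\,d\tau$.
\end{proof}

\section{Kernel analysis}\label{sec:kernel}

We have $U(t)=e^{it\psi(\sqrt L)}$, where $\psi(\mu)=(\mu^2+|\rho|^2)^{\alpha/2}$. The
rescaled phase
\[
\psi_N(y)=N^{-\alpha}\psi(Ny)=(y^2+|\rho|^2N^{-2})^{\alpha/2}
\]
tends to $y^\alpha$ in $C^\infty([\frac14,4])$. As $\alpha\ne1$, we can fix $N_0$ and
$C_0>1$ such that
\begin{equation}\label{eq:phase}
2/C_0\le\psi_N'\le C_0/4\quad\text{and}\quad|\psi_N''|\asymp1\qquad
\text{on }[\tfrac14,4],\text{ for all }N\ge N_0 .
\end{equation}
From now on we write
\[
r=|t|N^{\alpha-1},\qquad\text{so that}\quad Nr=|t|N^\alpha .
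\]

\begin{theorem}[Kernel estimates]\label{thm:kernel}
{\rm(i)} Let $\chi$ be a cutoff and let $k_{t,N}$ be the kernel of
$U(t)\chi(\sqrt L/N)$. Then
\begin{align}
\|k_{t,N}\|_\infty&\lesssim N^n(1+Nr)^{-\frac n2}(1+r)^{-M},\label{eq:K1}\\
|k_{t,N}(x)|&\lesssim N^n(1+Nr)^{-M}&&\text{if }|x|\le r/C_0\text{ or }|x|\ge C_0r,
\label{eq:K2}\\
\|k_{t,N}\|_{L^2(|x|\ge R)}&\lesssim N^{\frac n2}(NR)^{-1}&&\text{if }R\ge C_0r
\text{ and }NR\ge1.\label{eq:K3}
\end{align}
{\rm(ii)} Let $\phi$ be an even Schwartz function and let $k_t$ be the kernel of
$U(t)\phi(\sqrt L)$. Then, for some $C>0$,
\begin{equation}\label{eq:K4}
|k_t(x)|\lesssim(1+|t|)^{-\frac\nu2}(1+|x|)^C\varphi_0(x).
\end{equation}
If $\phi(0)\ne0$, then $|k_t(o)|\asymp|t|^{-\nu/2}$ for $|t|$ large.
\end{theorem}

\begin{proof}
We may assume that $t\ge0$. Let $m(\mu)=e^{it\psi(\mu)}\chi(\mu/N)$, so that
$k_{t,N}=k_m$. If $Nr\le1$, then \eqref{eq:K1} and \eqref{eq:K2} follow from
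\eqref{eq:basic}. So we assume $Nr\ge1$ when proving these two bounds. In the region of
\eqref{eq:K2}, the bound \eqref{eq:K1} follows from \eqref{eq:K2}.

\smallskip
\textit{Case 1: $|x|\le r/C_0$.} Insert the definition of $\varphi_\lambda$ in
\eqref{eq:km} and set $\mu=Ny$. For fixed $\zeta$ and $\theta$, the integral in $y$ has
the phase $Nr\bigl(\psi_N(y)+y\langle\zeta,A(x,\theta)\rangle/r\bigr)$. The derivative of
the bracket is at least $1/C_0$. By \eqref{eq:euler}, the amplitude and its derivatives
are $O(N^ne^{\langle\rho,A(x,\theta)\rangle})$. Repeated integration by parts gives
$|k_m(x)|\lesssim N^n(Nr)^{-M}\varphi_0(x)$.

\smallskip
\textit{Case 2: $|x|\ge R\ge C_0r$, with $NR\ge1$.} By \eqref{eq:phase} and integration by
parts,
\begin{equation}\label{eq:mhat}
|\partial_\tau^j\widehat m(\tau)|\lesssim N^{1+j}(1+N|\tau|)^{-M}\qquad
\text{if }|\tau|\ge C_0r/2 .
\end{equation}
Define $m^R$ by $\widehat{m^R}(\tau)=\widehat m(\tau)\,\eta(\tau/R)$, where $\eta$ is
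smooth and even, vanishes on $[-\frac12,\frac12]$ and equals $1$ outside
$[-\frac34,\frac34]$. By finite propagation speed, $k_m=k_{m^R}$ on $\{|x|\ge R\}$. By
\eqref{eq:mhat},
\[
|m^R(\mu)|\lesssim(NR)^{-M}(1+|\mu|/N)^{-n-1}.
\]
Now \eqref{eq:basic} yields \eqref{eq:K3} and, with $R=C_0r$, the rest of \eqref{eq:K2}.

\smallskip
\textit{Case 3: $r/C_0\le|x|\le C_0r$.} We apply Lemma \ref{lem:hadamard}. As $Nr\ge1$, we
have $m_j(Ny)=(r/N)^je^{iNr\psi_N(y)}\chi^{(j)}(y)$ with $\chi^{(j)}$ in a bounded set of
cutoffs. The Hessian of $\xi\mapsto\psi_N(|\xi|)$ has the eigenvalues $\psi_N''(|\xi|)$
and $\psi_N'(|\xi|)/|\xi|$, so it is uniformly nondegenerate. Stationary phase in $\R^n$
\cite[Ch.~VIII]{St93} gives
\[
\|\mathcal F^{-1}[m_j(|\cdot|)]\|_\infty\lesssim(r/N)^jN^n(Nr)^{-\frac n2}.
\]
For the remainder, we use $|\widehat m|\lesssim N$, \eqref{eq:mhat} and $n\ge2$:
\[
\int|\widehat m(\tau)|(1+|\tau|)^Cd\tau\lesssim Nr(1+r)^C
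\le N^n(Nr)^{-\frac n2}(1+r)^{C+1+\frac n2}.
\]
By \eqref{eq:phi0}, we obtain $|k_m(x)|\lesssim N^n(Nr)^{-n/2}(1+r)^{C'}e^{-cr/C_0}$.
This completes the proof of (i).

\smallskip
\textit{Proof of {\rm(ii)}.} By \eqref{eq:GK} and \eqref{eq:km},
$k_t(x)=\int_0^\infty e^{it\psi(\mu)}\phi(\mu)\mathcal A(\mu,x)\mu^{\nu-1}d\mu$, where
\[
\mathcal A(\mu,x)=\int_S\varphi_{\mu\zeta}(x)\prod\nolimits_{\beta\in\Sigma_r^+}
\langle\beta,\zeta\rangle^2h_\beta(\mu\langle\beta,\zeta\rangle)\,d\zeta .
\]
This function is even in $\mu$, and $\mathcal A(0,o)>0$. Its $j$-th derivative in $\mu$ is
bounded by $(1+|x|)^j\varphi_0(x)$ times a polynomial in $|\mu|$. An even smooth function
is a smooth function of $\mu^2$, with $C^j$ norm controlled by the original $C^{2j}$
norm. Moreover $\mu^2\mapsto y=\psi(\mu)-\psi(0)$ is a diffeomorphism of $[0,\infty)$.
Therefore
\[
k_t(x)=e^{it\psi(0)}\int_0^\infty e^{ity}y^{\frac\nu2-1}g(y,x)\,dy .
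\]
Here $g(\cdot,x)$ is a Schwartz function on $[0,\infty)$, each of its seminorms is bounded
by $\varphi_0(x)$ times a power of $1+|x|$, and $g(0,o)$ is a positive multiple of
$\phi(0)$. Expand $e^yg(y,x)$ by Taylor's formula at $y=0$, compute the main terms as
Gamma integrals, and integrate the remainder by parts. The last integral then equals
\[
\Gamma(\tfrac\nu2)(1-it)^{-\frac\nu2}g(0,x)+O\bigl((1+t)^{-\frac\nu2-1}\bigr),
\]
with an error controlled by finitely many seminorms. Both claims follow.
\end{proof}

\section{Dispersive and Strichartz estimates}\label{sec:upper}

The operator $W_t^\sigma$ is its own transpose, so $\cN(t)$ is symmetric in $q$ and $\tq$.
In the proof of Theorem \ref{thm:disp} we may thus assume that $a=\gamma(\tq)$ and
$b=\gamma(q)$.

\subsection{Frequency localized estimates}

\begin{lemma}\label{lem:dyadic}
Let $2<q,\tq\le\infty$ and let $\chi$ be a cutoff. Then
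\begin{align}
\|U(t)\chi(\sqrt L/N)\|_{L^{\tq'}\to L^q}&\lesssim N^{\sigma_0}(1+Nr)^{-nb}(1+r)^{-M},
\label{eq:dyadic}\\
\|U(t)\phi(\sqrt L)\|_{L^{\tq'}\to L^q}&\lesssim(1+|t|)^{-\frac\nu2}
\qquad\text{for every even }\phi\in C_c^\infty(\R).\label{eq:low}
\end{align}
\end{lemma}

\begin{proof}
For \eqref{eq:dyadic}, interpolate the $L^1\to L^\infty$ bound \eqref{eq:K1}, the
$L^1\to L^2$ bound $N^{n/2}$ and the $L^2\to L^2$ bound $1$, with the weights $2b$,
$2(a-b)$ and $1-2a$.

The bound \eqref{eq:low} is an instance of the Kunze--Stein phenomenon, used as in
\cite{AP}. Assume first that $q=\tq$, and let $g_j$ be the restriction of
$(1+|t|)^{\nu/2}k_t$ to $\{j\le|x|<j+1\}$. By \eqref{eq:K4} and \eqref{eq:phi0},
convolution with $g_j$ has $L^2\to L^2$ norm at most
$\int|g_j|\varphi_0\lesssim(1+j)^{C+\nu}$, and $L^1\to L^\infty$ norm
$O((1+j)^Ce^{-cj})$. Interpolate and sum over $j$. If $q\ne\tq$, write
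$\phi(\sqrt L)=e^\Delta\bigl(e^{-2\Delta}\phi(\sqrt L)\bigr)e^\Delta$, and use that
$e^\Delta$ maps $L^{q_1}$ into $L^{q_2}$ whenever $q_1\le q_2$.
\end{proof}

\subsection{Upper bounds in Theorem \ref{thm:disp}}\label{sec:ranges}
The part $W_t^\sigma P_0$ is handled by \eqref{eq:low}. By \eqref{eq:absorb} and
\eqref{eq:dyadic}, the norm of $W_t^\sigma P_N$ is $O(\Lambda_N)$, where
\[
\Lambda_N=\begin{cases}
N^{\sigma_0-\sigma}&\text{if }r\le1/N\quad\text{(range I)},\\
|t|^{-nb}N^{\sigma_1-\sigma}&\text{if }1/N<r\le1\quad\text{(range II)},\\
N^{na-\sigma}r^{-M}&\text{if }r>1\quad\text{(range III)}.
\end{cases}
\]
The transitions occur at $N_1=|t|^{-1/\alpha}$ and $N_2=|t|^{-1/(\alpha-1)}$. There the
adjacent formulas agree, and their values are
\begin{equation}\label{eq:values}
N_1^{\sigma_0-\sigma}=|t|^{-\frac{\sigma_0-\sigma}\alpha},\qquad
N_2^{na-\sigma}=|t|^{-\frac{na-\sigma}{\alpha-1}}.
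\end{equation}

\textit{Case $\alpha>1$.} For $|t|\le1$, the three ranges are $N\le N_1$, $N_1<N\le N_2$
and $N>N_2$, and the third one contributes $O(N_2^{na-\sigma})$. For $|t|\ge1$, only
range III occurs, and it contributes $O(|t|^{-M})$.

\textit{Case $\alpha<1$, $\sigma\ge\sigma_1$.} For $|t|\le1$, range I is $N\le N_1$ and
range II is $N>N_1$. For $|t|\ge1$, range II is $N\ge N_2$, and range III is $N<N_2$,
which contributes $O(N_2^{na-\sigma})$.

In both cases, summing geometric series and using \eqref{eq:values} gives the stated
bounds, except for two critical sums: range I when $\sigma=\sigma_0$, and range II when
$\sigma=\sigma_1$. Call this range $\cJ$. On $\cJ$ the number $\Lambda_N$ is a constant
$\Lambda$, namely $1$ or $|t|^{-nb}$. Moreover $\#\cJ\lesssim\log\frac2{|t|}$, except for
range II with $\alpha<1$, which is infinite. So it remains to prove that
\begin{equation}\label{eq:critical}
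\Bigl\|\sum\nolimits_{N\in\cJ}W_t^\sigma P_N\Bigr\|_{L^{\tq'}\to L^q}
\lesssim\Lambda\,(\#\cJ)^{\kappa},
\end{equation}
with $\kappa=\kappa_0$ in range I and $\kappa=\kappa_1$ in range II. Here the right side
means $\Lambda$ if $\kappa=0$. Let $g_N$ be the kernel of $W_t^\sigma P_N$.

\smallskip
$\bullet$ If $a<\frac12$, then \eqref{eq:critical} follows from Lemma \ref{lem:sum}.

$\bullet$ If $b<a=\frac12$, the left side of \eqref{eq:critical} is $\|\sum g_N\|_q$, and
$\kappa=1/q$. Let $R_N=1/N$ in range I and $R_N=r$ in range II. Then
$\Lambda=N^{n/2-\sigma}R_N^{-nb}$, so \eqref{eq:basic} and \eqref{eq:K1} give
\[
\|g_N\|_2\lesssim\Lambda R_N^{nb},\qquad\|g_N\|_\infty\lesssim\Lambda R_N^{nb-\frac n2}.
\]
The $R_N$ form a geometric progression with ratio different from $1$. The discrete
$J$-method for the real interpolation space $(L^2,L^\infty)_{2b,q}=L^q$
\cite[Ch.~3 and 5]{BL} yields $\|\sum g_N\|_q\lesssim\Lambda(\#\cJ)^{1/q}$.

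$\bullet$ If $a=b=\frac12$, range I is settled by the triangle inequality. In range II,
fix $x$. Only boundedly many $N$ satisfy $r/C_0<|x|<C_0r$, and each contributes
$O(\Lambda)$ to $\sum|g_N(x)|$. For the others, \eqref{eq:K2} gives
$|g_N(x)|\lesssim\Lambda(|t|N^\alpha)^{\frac n2-M}$. These terms add up to $O(\Lambda)$,
because $|t|N^\alpha>1$. \qed

\subsection{Sufficiency in Theorem \ref{thm:str}}
We use the theorem of Keel and Tao \cite[Thm.~1.2]{KT}, in the following form obtained by
rescaling time. Suppose that the operators $\mathcal U(t)$ are uniformly bounded on $L^2$,
and that $\|\mathcal U(t)\mathcal U(s)^*\|_{L^1\to L^\infty}\lesssim\Gamma|t-s|^{-d}$ for
some $d>0$. Let $2\le p\le\infty$ and $2\le q<\infty$ satisfy $\frac1p=d\gamma(q)$. Then
$\mathcal U$ maps $L^2$ into $L^pL^q$ with norm $O(\Gamma^{\gamma(q)})$. For two such
pairs, the operator $F\mapsto\int_{s<t}\mathcal U(t)\mathcal U(s)^*F(s)\,ds$ maps
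$L^{\tp'}L^{\tq'}$ into $L^pL^q$ with norm $O(\Gamma^{\gamma(q)+\gamma(\tq)})$.

By \eqref{eq:K1}, the family $\mathcal U(t)=U(t)\chi(\sqrt L/N)$ satisfies these
hypotheses for \emph{every} $d>0$, with
\begin{equation}\label{eq:Gamma}
\Gamma=N^{\max\{n-\alpha d,\ \frac n2+(1-\alpha)d\}}.
\end{equation}
Indeed, the right side of \eqref{eq:K1} is at most $N^n(Nr)^{-d}$ if $d\le\frac n2$, and
at most $N^{n/2}r^{-d}$ if $d\ge\frac n2$.

\smallskip
\textit{Step 1: \eqref{eq:str} for $q<\infty$.} By \eqref{eq:sob} we may assume that
$\sigma=\sigma(p,q)$, and the case $p=\infty$ is \eqref{eq:sob} itself. Let $p<\infty$.
For $W_t^\sigma P_0$, use the $TT^*$ argument, \eqref{eq:low} and Young's inequality. At
frequency $N$, choose $d=1/(p\gamma(q))$. Then $\Gamma^{\gamma(q)}=N^{\sigma(p,q)}$, and
Lemma \ref{lem:sum} concludes.

\smallskip
\textit{Step 2: \eqref{eq:str} for $q=\infty$.} Here $\sigma(p,\infty)=\frac n2-\frac\alpha p$.
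If $\sigma>\sigma(p,\infty)$, use Step 1 with a large finite exponent and \eqref{eq:sob}.
If $\sigma=\sigma(p,\infty)$, then $2<p<\infty$, and $2\sigma$ lies strictly between the
values $\sigma_1=n-\frac{\alpha n}2$ and $\sigma_0=n$ for $a=b=\frac12$. When $\alpha<1$,
we also have $\frac{2\sigma-n/2}{1-\alpha}\ge\frac2p$. The upper bounds in Theorem
\ref{thm:disp} therefore give
$\|W_t^{2\sigma}\|_{L^1\to L^\infty}\lesssim|t|^{-2/p}$ for all $t\ne0$. We conclude by
$TT^*$ and the Hardy--Littlewood--Sobolev inequality.

\smallskip
\textit{Step 3: proof of \eqref{eq:inhom}.} By Duhamel's formula, we must bound
$D^{-\sigma-\tilde\sigma}\cT$ from $L^{\tp'}L^{\tq'}$ to $L^pL^q$, where
$\cT F(t)=\int_{s<t}U(t-s)F(s)\,ds$. If $\tp'<p$, this follows from \eqref{eq:str}, its
dual and the Christ--Kiselev lemma \cite{CK}.

There remains the case $p=\tp=2$. Write $\gamma=\gamma(q)$ and
$\tilde\gamma=\gamma(\tq)$. By \eqref{eq:sob} and its dual, we may assume that
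$q,\tq<\infty$, that $\gamma,\tilde\gamma\le\frac1n$, and that $\sigma=\sigma(2,q)$,
$\tilde\sigma=\sigma(2,\tq)$. Then
\[
N^{\sigma+\tilde\sigma}=N^{\frac n2(\gamma+\tilde\gamma)}T,\qquad\text{where }T=N^{1-\alpha}.
\]
The low frequencies are handled by \eqref{eq:low} and Young's inequality, since $\nu>2$.
Let $I_j=[jT,(j+1)T)$ and $\cT_{jk}=1_{I_j}\cT\chi(\sqrt L/N)1_{I_k}$. By polarization,
$\chi$ is a linear combination of squared moduli of cutoffs. So the retarded Keel--Tao
estimate applies to $\cT\chi(\sqrt L/N)$, with $d=\frac n2$ and $\Gamma=(NT)^{n/2}$. The
corresponding time exponents are $\frac2{n\gamma}\ge2$ and $\frac2{n\tilde\gamma}\ge2$.
H\"older's inequality on $I_j$ and $I_k$ then gives
\begin{equation}\label{eq:block}
\|\cT_{jk}\|_{L^2L^{\tq'}\to L^2L^q}\lesssim N^{\frac n2(\gamma+\tilde\gamma)}T,
\end{equation}
also when $\gamma=0$ or $\tilde\gamma=0$. If $\gamma=\tilde\gamma>0$ and $|j-k|\ge2$, then
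\eqref{eq:dyadic} improves \eqref{eq:block} by the factor $|j-k|^{-M}$. Interpolate
between $(\gamma,\gamma)$ and $(\gamma,0)$ if $\gamma\ge\tilde\gamma$, and between
$(\tilde\gamma,\tilde\gamma)$ and $(0,\tilde\gamma)$ otherwise. This gives
\eqref{eq:block} with the extra factor $(1+|j-k|)^{-2}$ whenever
$\gamma,\tilde\gamma>0$. By Young's inequality on $\ell^2(\mathbb Z)$, the norm of
$\cT\chi(\sqrt L/N)$ is $O(N^{\sigma+\tilde\sigma})$, and Lemma \ref{lem:sum} concludes.
\qed

\section{Optimality}\label{sec:lower}

\subsection{Lower bounds in Theorem \ref{thm:disp}}
Let $\phi(\mu)=\mu^{2j}\phi_0(\mu)$, where $j>|\sigma|$ is an integer and
$\widehat{\phi_0}\ge0$ is a nonzero even smooth function supported in
$[-\frac14,\frac14]$. Then $\phi>0$ on $(0,4]$. Let $f_N$ be the kernel of
$\phi(\sqrt L/N)$. It is supported in $\{|x|\le1/N\}$, and it is $O(N^n)$ by
\eqref{eq:basic}. Hence
\begin{equation}\label{eq:fN}
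\|f_N\|_{\tq'}\lesssim N^{\frac n2-n\gamma(\tq)}\qquad\forall\;2\le\tq\le\infty .
\end{equation}

\begin{lemma}\label{lem:lower}
If $q\ge2$ and $r\le1$, then
$\|W_t^\sigma f_N\|_q\gtrsim N^{\frac n2-\sigma}(N^{-1}+r)^{-n\gamma(q)}$.
\end{lemma}

\begin{proof}
Let $u=W_t^\sigma f_N$ and let $v$ be the kernel of $U(t)P_N$. By \eqref{eq:basic},
$\|u\|_2\lesssim N^{n/2-\sigma}$, $\|v\|_2\lesssim N^{n/2}$ and
\[
\langle u,v\rangle=\int_0^\infty(\mu^2+|\rho|^2)^{-\frac\sigma2}
\phi(\tfrac\mu N)\chi_1(\tfrac\mu N)\,\omega(\mu)\,d\mu\asymp N^{n-\sigma}.
\]
Let $R=C(N^{-1}+r)$ with $C\ge C_0$. By \eqref{eq:K3}, the region $|x|\ge R$ contributes
$O(N^{n-\sigma}/C)$ to $\langle u,v\rangle$. For $C$ large and fixed, it follows that
$\|u\|_{L^2(|x|\le R)}\gtrsim N^{n/2-\sigma}$. As $R$ is bounded, this ball has volume
$O(R^n)$. H\"older's inequality finishes the proof.
\end{proof}

In the notation of Section \ref{sec:ranges}, Lemma \ref{lem:lower} and \eqref{eq:fN} give
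\begin{equation}\label{eq:lower1}
\cN(t)\gtrsim\Lambda_N\qquad\text{for every $N$ in ranges I and II.}
\end{equation}
When $b<a=\frac12$, we claim that moreover
\begin{equation}\label{eq:lower2}
\cN(t)^q\gtrsim\sum\nolimits_{N\text{ in I and II}}\Lambda_N^q .
\end{equation}
The map $g\mapsto(\phi(\sqrt L/N)g)_N$ is bounded from $L^2$ to $\ell^2(L^2)$ by the
spectral theorem. It is bounded from $L^\infty$ to $\ell^\infty(L^\infty)$ because
$\|f_N\|_1\lesssim1$. So it is bounded from $L^q$ to $\ell^q(L^q)$. Apply this to
$g=W_t^\sigma e^{\varepsilon\Delta}\delta$, which satisfies $\|g\|_q\le\cN(t)$, and let
$\varepsilon\to0$. We get $\sum_N\|W_t^\sigma f_N\|_q^q\lesssim\cN(t)^q$, and Lemma
\ref{lem:lower} gives \eqref{eq:lower2}.

If $\alpha<1$ and $t\ne0$, range II contains all large $N$. Thus \eqref{eq:lower1} and
\eqref{eq:lower2} prove the first part of the theorem.

Let us turn to the second part, and let $f=e^\Delta\delta$. The function
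$t\mapsto\|W_t^\sigma f\|_q$ is continuous and positive, so $\cN(t)\gtrsim1$ on bounded
sets. This settles the case $\sigma>\sigma_0$, $|t|\le1$, and leaves only $t\to0$ and
$|t|\to\infty$.

$\bullet$ Let $|t|\to\infty$. Theorem \ref{thm:kernel}\,(ii) gives
$\cN(t)\gtrsim|\langle W_t^\sigma f,f\rangle|\asymp|t|^{-\nu/2}$. If $\alpha<1$, then
\eqref{eq:lower1} with $N\asymp N_2$ gives also
$\cN(t)\gtrsim|t|^{-\frac{\sigma-na}{1-\alpha}}$.

$\bullet$ Let $t\to0$. The powers of $|t|$ follow from \eqref{eq:values} and
\eqref{eq:lower1}, with $N\asymp N_1$ if $\sigma_1\le\sigma\le\sigma_0$ and with
$N\asymp N_2$ if $\sigma<\sigma_1$. For $b<a=\frac12$, the logarithms follow from
\eqref{eq:lower2}, since ranges I and II each contain $\gtrsim\log\frac1{|t|}$ dyadic
numbers. Finally let $a=b=\frac12$ and $\sigma=n$. With $\varepsilon=N_1^{-2}$,
\eqref{eq:basic} gives
\[
\cN(t)\ge|W_t^ne^{\varepsilon\Delta}\delta(o)|
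=\int_0^{N_1}(\mu^2+|\rho|^2)^{-\frac n2}\omega(\mu)\,d\mu+O(1)\asymp\log\tfrac1{|t|}.
\]
This completes the proof of Theorem \ref{thm:disp}. \qed

\begin{remark}\label{rem:nodecay}
For $f=e^\Delta\delta$, the norm $\|W_t^\sigma f\|_2$ is constant and
$\|W_t^\sigma f\|_\infty$ is bounded. Hence $\|W_t^\sigma f\|_q\gtrsim1$ for all $t$ if
$q\le2$. By transposition, $\cN(t)\gtrsim1$ as soon as $q\le2$ or $\tq\le2$.
\end{remark}

\begin{remark}
The functions $f_N$ are radial. Integrating Lemma \ref{lem:lower} over
$|t|\le N^{1-\alpha}$ shows that \eqref{eq:str} requires $\sigma\ge\frac{1-\alpha}p$ even
for radial data. So for $\alpha<1$ and $p<\infty$, the loss of derivatives cannot be
removed by radial symmetry, a possibility raised in \cite{APS}.
\end{remark}

\subsection{Necessity in Theorem \ref{thm:str}}
Assume that \eqref{eq:str} holds, with best constant $C$.

\smallskip
\textit{Step 1: the range of $(p,q)$.} We use H\"ormander's translation argument
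\cite{Hor}. Replace $f$ by $f+U(s)f$ and let $s\to\infty$. As the spectrum is absolutely
continuous, the right side of \eqref{eq:str} is multiplied in the limit by $2^{1/2}$. If
$p<2$, the left side is multiplied by $2^{1/p}$, and we get the contradiction
$2^{1/p}C\le2^{1/2}C$. Adding instead a distant spatial translate of $f$ excludes $q<2$.
If $q=2$, then $p=\infty$ by Remark \ref{rem:nodecay}.

\smallskip
\textit{Step 2: a Knapp example.} Fix a unit vector $\zeta_0\in\fa^+$ and let $\theta_0$
be the base point of $\B$. For $N^{-1/2}\le\eta\le1$ and a small fixed $\varepsilon>0$,
let
\[
\Omega=\{(\lambda,\theta):|\lambda-N\zeta_0|\le\varepsilon\eta N,\
d(\theta,\theta_0)\le\varepsilon\eta\}.
\]
Its Plancherel measure is $\asymp(\eta N)^n$ by \eqref{eq:GK}. Let $f$ be the image of
$1_\Omega$ under \eqref{eq:helgason}, so that $\|f\|_2\asymp(\eta N)^{n/2}$. Then
$W_t^\sigma f(x)$ is an integral over $\Omega$ with a positive amplitude and with the
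phase $t\psi(|\lambda|)+\langle\lambda,A(x,\theta)\rangle$. Consider the points
\begin{equation}\label{eq:tube}
|t|\le\eta^{-2}N^{-\alpha},\qquad d(x,x_t)\le(\eta N)^{-1},\qquad
\text{where }x_t=\exp(-t\psi'(N)\zeta_0).
\end{equation}
They satisfy $|x|\lesssim(\eta^2N)^{-1}\le1$, so the amplitude is $\asymp N^{-\sigma}$.

For $H\in\fa$ we have $A(\exp H,\theta_0)=H$ and $\nabla_\theta A(\exp H,\theta_0)=0$. The
latter holds because $\Ad(e^{-H})\mathfrak k\subset\fa^\perp=\mathfrak n\oplus\mathfrak k$.
Moreover $A(o,\cdot)=0$. Thus $|\nabla_\theta A(x,\theta_0)|\lesssim(\eta N)^{-1}$ and
$|\nabla_\theta^2A(x,\cdot)|\lesssim(\eta^2N)^{-1}$, whence
\[
|A(x,\theta)-A(x,\theta_0)|\lesssim\varepsilon/N\qquad\text{on }\Omega .
\]
Next, the function $\lambda\mapsto t\psi(|\lambda|)+\langle\lambda,A(x,\theta_0)\rangle$
has the gradient $A(x,\theta_0)-A(x_t,\theta_0)=O((\eta N)^{-1})$ at $N\zeta_0$, and its
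Hessian is $O(|t|N^{\alpha-2})=O((\eta N)^{-2})$. So the phase varies by $O(\varepsilon)$
on $\Omega$. For $\varepsilon$ small, we obtain
$|W_t^\sigma f(x)|\gtrsim N^{-\sigma}(\eta N)^n$ on the set \eqref{eq:tube}. Now
\eqref{eq:str} implies
\[
N^{-\sigma}(\eta N)^{n\gamma(q)}(\eta^2N^\alpha)^{-\frac1p}\lesssim1 .
\]
The choices $\eta=1$ and $\eta=N^{-1/2}$ give $\sigma\ge\sigma(p,q)$.

\smallskip
\textit{Step 3: the two endpoints.} The triple $(\infty,\infty,\frac n2)$ is impossible,
because $\int(\mu^2+|\rho|^2)^{-n/2}\omega\,d\mu=\infty$ means that $D^{-n/2}$ does not
map $L^2$ into $L^\infty$.

Suppose that $(p,q,\sigma)=(2,\infty,\frac{n-\alpha}2)$. We pass to the Euclidean limit.
Identify $(\lambda,kZ_K(\fa))\in\fa^+\times\B$ with $\xi=\Ad(k)\lambda\in\fp$. These $\xi$
fill a set of full measure, on which $d\xi$ is a multiple of
$\prod_{\Sigma^+}\langle\beta,\lambda\rangle^{m_\beta}d\lambda\,d\theta$. Given
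$g\in C_c^\infty(\fa^+\times\B)$, let $g_N$ be the image of $g(\lambda/N,\theta)$ under
\eqref{eq:helgason}. As $N\to\infty$, we have locally uniformly
\[
N^{\ell-n}|\bc(N\lambda)|^{-2}\to c\prod\nolimits_{\Sigma^+}\langle\beta,\lambda\rangle^{m_\beta},
\qquad N\langle\lambda,A(\exp\tfrac XN,\theta)\rangle\to\langle\xi,X\rangle .
\]
Hence $N^{-n/2}\|g_N\|_2\to c'\|g\|_{L^2(\fp)}$ and
\[
N^{\sigma-n}\,W^\sigma_{t/N^\alpha}g_N(\exp\tfrac XN)\to
c''\int_\fp e^{i(t|\xi|^\alpha+\langle\xi,X\rangle)}|\xi|^{-\sigma}g(\xi)\,d\xi,
\]
with positive constants. By Fatou's lemma, the $L^2_tL^\infty_X$ norm of the last integral
is $O(\|g\|_{L^2(\fp)})$.

This Euclidean estimate is false, by \cite{GLNY} for $\alpha\le2$ and by
\cite[Thm.~1.1]{CGZ} for $\alpha>2$. For completeness, here is a version of the random
path argument of \cite{GLNY} which covers all $\alpha$. By duality, the estimate implies
\begin{equation}\label{eq:path}
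\int_\fp\Bigl|\int_0^1e^{i(t|\xi|^\alpha+\langle\xi,Y(t)\rangle)}dt\Bigr|^2
|\xi|^{\alpha-n}\,d\xi\lesssim1
\end{equation}
uniformly over measurable paths $Y$ in $\fp$. Let $Y$ be the isotropic $\alpha$-stable
process if $\alpha\le2$, and fractional Brownian motion with Hurst index $1/\alpha$ if
$\alpha>2$. With $z=|\xi|^\alpha$, $\vartheta=\min\{1,2/\alpha\}$ and a suitable
normalization, $\mathbb E\,e^{i\langle\xi,Y(t)-Y(s)\rangle}=e^{-|(t-s)z|^\vartheta}$. The
expectation of the squared modulus in \eqref{eq:path} is therefore
\[
\int_{-1}^1(1-|t|)\cos(tz)\,e^{-|tz|^\vartheta}dt\sim
\frac1z\int_\R\cos v\;e^{-|v|^\vartheta}dv\qquad\text{as }z\to\infty .
\]
The last integral is positive, since $e^{-v^\vartheta}$ is a mixture of decaying
exponentials on $(0,\infty)$. In polar coordinates, $|\xi|^{\alpha-n}d\xi$ becomes a
multiple of $dz$. So the left side of \eqref{eq:path} has infinite expectation, which is a
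contradiction. This completes the proof of Theorem \ref{thm:str}. \qed

\begin{thebibliography}{AMPVZ23}

\bibitem[AMPVZ23]{AMPVZ} J.-Ph. Anker, S. Meda, V. Pierfelice, M. Vallarino, H.-W. Zhang,
\emph{Schr\"odinger equation on noncompact symmetric spaces}, J. Differential Equations
356 (2023); arXiv:2104.00265.

\bibitem[APS26]{APS} J.-Ph. Anker, G. Palmirotta, Y. Sire, \emph{The Schr\"odinger equation
with fractional Laplacian on hyperbolic spaces and homogeneous trees}, J. Differential
Equations (2026), doi:10.1016/j.jde.2025.114065; arXiv:2412.00780.

\bibitem[AP09]{AP} J.-Ph. Anker, V. Pierfelice, \emph{Nonlinear Schr\"odinger equation on
real hyperbolic spaces}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 26 (2009),
1853--1869.

\bibitem[AZ24]{AZ} J.-Ph. Anker, H.-W. Zhang, \emph{Wave equation on general noncompact
symmetric spaces}, Amer. J. Math. 146 (2024); arXiv:2010.08467.

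\bibitem[B\'er77]{Ber} P. B\'erard, \emph{On the wave equation on a compact Riemannian
manifold without conjugate points}, Math. Z. 155 (1977), 249--276.

\bibitem[BL76]{BL} J. Bergh, J. L\"ofstr\"om, \emph{Interpolation spaces}, Springer, 1976.

\bibitem[BGT04]{BGT} N. Burq, P. G\'erard, N. Tzvetkov, \emph{Strichartz inequalities and
the nonlinear Schr\"odinger equation on compact manifolds}, Amer. J. Math. 126 (2004),
569--605.

\bibitem[CGZ26]{CGZ} J. Chen, Y. Gong, Y. Zhang, \emph{Strichartz estimates to fractional
Schr\"odinger equations}, arXiv:2608.27846.

\bibitem[COX11]{COX} Y. Cho, T. Ozawa, S. Xia, \emph{Remarks on some dispersive estimates},
Commun. Pure Appl. Anal. 10 (2011), 1121--1128.

\bibitem[CK01]{CK} M. Christ, A. Kiselev, \emph{Maximal functions associated to
filtrations}, J. Funct. Anal. 179 (2001), 409--425.

\bibitem[CGM93]{CGM1} M. Cowling, S. Giulini, S. Meda, \emph{$L^p$--$L^q$ estimates for
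functions of the Laplace--Beltrami operator on noncompact symmetric spaces I}, Duke Math.
J. 72 (1993), 109--150.

\bibitem[CGM01]{CGM3} M. Cowling, S. Giulini, S. Meda, \emph{$L^p$--$L^q$ estimates for
functions of the Laplace--Beltrami operator on noncompact symmetric spaces III}, Ann.
Inst. Fourier 51 (2001), 1047--1069.

\bibitem[Din17]{Dinh} V. D. Dinh, \emph{Strichartz estimates for the fractional
Schr\"odinger and wave equations on compact manifolds without boundary}, J. Differential
Equations 263 (2017), 8804--8837.

\bibitem[GV88]{GV} R. Gangolli, V. S. Varadarajan, \emph{Harmonic analysis of spherical
functions on real reductive groups}, Springer, 1988.

\bibitem[GL23]{GL} P. Germain, T. L\'eger, \emph{Spectral projectors, resolvent, and
Fourier restriction on the hyperbolic space}, J. Funct. Anal. 285 (2023).

\bibitem[GM90]{GM} S. Giulini, S. Meda, \emph{Oscillating multipliers on noncompact
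symmetric spaces}, J. Reine Angew. Math. 409 (1990), 93--105.

\bibitem[GLNY18]{GLNY} Z. Guo, J. Li, K. Nakanishi, L. Yan, \emph{On the boundary
Strichartz estimates for wave and Schr\"odinger equations}, J. Differential Equations 265
(2018), 5656--5675.

\bibitem[Hel94]{Hel} S. Helgason, \emph{Geometric analysis on symmetric spaces}, Amer.
Math. Soc., 1994.

\bibitem[H\"or60]{Hor} L. H\"ormander, \emph{Estimates for translation invariant operators
in $L^p$ spaces}, Acta Math. 104 (1960), 93--140.

\bibitem[IS09]{IS} A. D. Ionescu, G. Staffilani, \emph{Semilinear Schr\"odinger flows on
hyperbolic spaces: scattering in $H^1$}, Math. Ann. 345 (2009), 133--158.

\bibitem[KT98]{KT} M. Keel, T. Tao, \emph{Endpoint Strichartz estimates}, Amer. J. Math.
120 (1998), 955--980.

\bibitem[Ste70]{St70} E. M. Stein, \emph{Topics in harmonic analysis related to the
Littlewood--Paley theory}, Princeton Univ. Press, 1970.

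\bibitem[Ste93]{St93} E. M. Stein, \emph{Harmonic analysis: real-variable methods,
orthogonality, and oscillatory integrals}, Princeton Univ. Press, 1993.

\bibitem[Var85]{Var} N. Th. Varopoulos, \emph{Hardy--Littlewood theory for semigroups},
J. Funct. Anal. 63 (1985), 240--260.

\end{thebibliography}
\end{document}
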